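\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\cE}{\mathcal E}\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Mat}{Mat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\begin{document}
\title{Points on spheres and Stokes matrices beyond the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Whang extended the braid group action on moduli of points on spheres of dimension $0$, $1$, $3$ to a mapping class group, and deduced a finiteness theorem for integral Stokes matrices of rank $4$. We show that, for five or more points, no such extension exists in any other dimension. We then determine, in every rank $r$, the signatures for which the finiteness theorem holds. They include $(r-1,1)$, where we obtain an optimal height bound. In rank $4$, we replace the discriminant hypothesis by a necessary and sufficient condition.
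\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $S(m)$ for the complex quadric $\langle u,u\rangle=1$ in $\mathbb A^m$, and put $A(r,m)=S(m)^r/\!/\mathrm{SO}(m)$. The braid group $B_r$ acts on $A(r,m)$ by the moves
$$\sigma_i\colon(u_i,u_{i+1})\mapsto(2\langle u_i,u_{i+1}\rangle u_i-u_{i+1},\,u_i).$$
If $r=2g+n$ with $n\in\{1,2\}$, the Dehn twists along a chain of curves embed $B_r$ in the mapping class group $\Gamma_{g,n}$. Fan and Whang \cite[Theorem 1.1]{FW} identified $A(r,1)/\mu_2$, $A(r,2)$ and $A(r,4)$ with character varieties of the surface $\Sigma_{g,n}$, so that on these spaces the action extends to $\Gamma_{g,n}$. They asked about further symmetries in other dimensions, notably in the octonionic case $m=8$. Our first result makes their extension theorem an equivalence.

\begin{theorem}\label{A}
Let $r\geq5$ and $m\geq2$. The action of $B_r$ on $A(r,m)$ extends to an action of $\Gamma_{g,n}$ by regular automorphisms if and only if $m\in\{2,4\}$.
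\end{theorem}

The larger part of this paper is Diophantine. A \emph{Stokes matrix} $s$ of rank $r$ is an upper triangular $r\times r$ matrix with unit diagonal. Its \emph{Coxeter polynomial} $p(\lambda)=\det(\lambda+s^{-1}s^T)$ is monic, reciprocal and braid invariant. Let $V_p(r)$ be the variety of Stokes matrices with Coxeter polynomial $p$. Using their isomorphism, Fan and Whang \cite[Theorem 1.3]{FW} proved that $V_p(4)$ has finitely many integral $B_4$-orbits when $\disc(p)\neq0$. They posed the case of general rank as \cite[Problem 1.2]{FW}.

If $\disc(p)\neq0$, then $p(1)=\det(s+s^T)$ is nonzero. We say that $s$ has \emph{signature} $(a,b)$ if $s+s^T$ is nondegenerate with $a$ positive and $b$ negative eigenvalues. Necessarily $a\geq1$. Let $N_p(a,b)$ be the number of integral $B_r$-orbits of signature $(a,b)$ on $V_p(r)$, where $r=a+b$.

\begin{theorem}\label{B}
Let $a\geq1$ and $b\geq0$.
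\begin{enumerate}
\item If $b\leq1$, or if $a=1$ and $b\leq4$, then $N_p(a,b)$ is finite for every $p$.
\item If $(a,b)$ is $(2,2)$ or $(1,5)$, then $N_p(a,b)$ is finite whenever $p(-1)\neq0$, and is infinite for some $p$ with $p(-1)=0$.
\item In all other cases, the polynomials $p$ with $N_p(a,b)=\infty$ are Zariski dense among monic reciprocal polynomials of degree $r$.
\end{enumerate}
\end{theorem}

Thus $\disc(p)\neq0$ implies finiteness exactly for the signatures in (1) and (2). With no restriction on the signature, the finiteness theorem holds exactly for $r\leq4$. For $r\geq5$, no nonempty Zariski open condition on $p$ restores it.

In the two Lorentzian signatures we prove more. Let $\Lambda$ be the largest absolute value of a root of $p$. A \emph{bending} changes a Stokes matrix by an integral automorphism of a diagonal block (Definition \ref{bend}).

\begin{theorem}\label{C}
Let $r\geq2$.
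\begin{enumerate}
\item Every integral $B_r$-orbit of signature $(r-1,1)$ contains a matrix with
$$|s_{ij}|\leq\Lambda^{1/2}+\Lambda^{-1/2}\quad\text{for all }i,j.$$
\item The integral Stokes matrices of signature $(1,r-1)$ with bounded $\Lambda$ form finitely many classes under braids and bendings.
\end{enumerate}
\end{theorem}

The bound in (1) is attained in every rank, by the direct sum of $\left[\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right]$, $k\geq3$, with an identity matrix. Finally, we settle rank $4$ for all $p$.

\begin{theorem}\label{D}
The variety $V_p(4)$ has infinitely many integral $B_4$-orbits if and only if $p=(\lambda+1)^4$ or $p=(\lambda-1)^2(\lambda^2-(k^2-2)\lambda+1)$ with $k\in\Z$.
\end{theorem}

Rank $3$ goes back to Markoff \cite{Ma}. The orbits for $p=(\lambda+1)^4$ were classified by de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}. Automorphisms in the case $m=4$ were studied by Kim \cite{Kim}.

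Several ideas below are borrowed. The folding step for Theorem \ref{C}(1) is a metric form of the straightening of reflection factorizations in \cite{BDSW}. The proof of Theorem \ref{C}(2) follows the systolic strategy of Whang \cite{Wh}, whose descent theorem also enters Theorem \ref{D}. Bending by integral elements of a centralizer was used for Hitchin representations by Long--Thistlethwaite \cite{LT} and Zshornack \cite{Zs}.

\begin{remark}
Theorem \ref{B}(3) does not decide finiteness for an individual $p$. Theorem \ref{A} does not exclude symmetries of $A(r,8)$ of a different kind.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{s2} fixes notation, and Section \ref{s3} proves Theorem \ref{A}. Section \ref{s4} contains the finiteness results. In Section \ref{s5}, we construct infinite families of orbits and finish the proof of Theorem \ref{B}. Section \ref{s6} gives an application to exceptional collections.

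\section{Stokes matrices}\label{s2}

This section recalls the language of exceptional bases; compare \cite[Sections 5 and 7]{FW}.

\subsection{Mutations and bendings}
An integral Stokes matrix defines a bilinear form $\chi(e_i,e_j)=s_{ij}$ on $L=\Z^r$. A basis of $L$ is \emph{exceptional} if its Gram matrix is a Stokes matrix. On $V=L\otimes\R$, put
$$(x,y)=\chi(x,y)+\chi(y,x),\qquad\omega(x,y)=\chi(x,y)-\chi(y,x).$$
Orthogonality refers to the symmetric form unless stated otherwise. For $(e,e)=2$, let $\rho_e(x)=x-(e,x)e$ and $\tau_e(x)=x-\omega(e,x)e$. We write $\rho_i$ and $\tau_i$ when $e=e_i$. The Coxeter identity reads
$$c:=\rho_1\cdots\rho_r=-\tau_1\cdots\tau_r=-s^{-1}s^T.$$
Hence $c$ has characteristic polynomial $p$, and $\chi(y,x)=-\chi(x,cy)$.

The braid $\sigma_i$ acts on exceptional bases by $(e_i,e_{i+1})\mapsto(-\rho_ie_{i+1},e_i)$. A \emph{mutation} of a basis is its image under a braid followed by sign changes. Allowing sign changes affects neither finiteness statements nor the absolute values of entries. By mutation, any $e_i$ can be moved to any position, at the cost of applying $\rho_i$ to the vectors it passes.

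A \emph{block} is a consecutive subsequence of the basis. Let $L'$ and $V'$ be its integral and real spans, and $c'$ the product of its reflections. These are unchanged by mutations within the block. The full twist of the block replaces each of its vectors $e$ by $\pm c'e$. By linear independence and the Coxeter identity, we have in $V$
\begin{equation}\label{eig}
\ker(c'-1)=V'^\perp,\qquad\ker(c'+1)=\operatorname{rad}(\omega|V').
\end{equation}

\begin{definition}\label{bend}
\emph{Bending} by $h\in\Aut(L',\chi)$ replaces the block by its image under $h$.
\end{definition}

The result is another exceptional basis of $L$, so $p$ and the signature are preserved. On $V'$ we have $(x,y)=\chi(x,(1-c')y)$. Thus, if $V'$ is nondegenerate, $\Aut(L',\chi)$ consists of the isometries of $L'$ commuting with $c'$.

For $r=4$, we have $p(-1)=P^2$, where $P=s_{12}s_{34}-s_{13}s_{24}+s_{14}s_{23}$. A monic reciprocal quartic is determined by its values at $\pm1$. In particular,
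\begin{equation}\label{deg}
p(1)=0\ \Longrightarrow\ p=(\lambda-1)^2(\lambda^2-(k^2-2)\lambda+1),\quad k=P/2.
\end{equation}

\subsection{Horospherical coordinates}\label{horo}
On vectors $y=(q,x,m)\in\R\times\R^d\times\R$, the form $(y,y')=qm'+q'm-2x\cdot x'$ has signature $(1,d+1)$. Put $\xi=(0,0,1)$ and $\xi'=(1,0,0)$, so that $q(y)=(y,\xi)$. The group $\R^d$ acts by the isometries
$$E_D(q,x,m)=(q,\ x+qD,\ m+2x\cdot D+q|D|^2).$$
Suppose that $\omega(y,y')=\nu(qx_1'-q'x_1)$, as for the surface-like lattices of \cite{Ku}. Then every $E_D$ preserves $\chi$, and substitution in $\chi(y',y)=-\chi(y,cy')$ gives $c=-E_{(-\nu,0,\dots,0)}$.

\section{Moduli of points on spheres}\label{s3}

In this section $r\geq5$ and $m\geq3$. We put $(u,v)=2\langle u,v\rangle$, $s_{ij}=(u_i,u_j)$ and $t=s_{12}$. The symbols $c$, $p$, $P$ refer to the first four points. The braid $\Delta=(\sigma_1\sigma_2\sigma_3)^4$ applies $c$ to $u_1,\dots,u_4$ and fixes the other points.

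\subsection{Dehn twists and recurrences}

\begin{lemma}\label{rec}
Suppose the action on $A(r,m)$ extends to $\Gamma_{g,n}$. Then there are functions $t_1,t_2$, each a pullback of $t$ by an automorphism, with the following property. For every field $K\supset\C$, every $K$-point $x$ and every regular function $f$, the sequence $f(\Delta^jx)$ is linearly recurrent with characteristic roots in
$$K\bigl(\sqrt{t_1(x)^2-4},\sqrt{t_2(x)^2-4}\bigr).$$
\end{lemma}

\begin{proof}
The braid $\sigma_1^j$ replaces $(u_1,u_2)$ by $(w_{j+1},w_j)$, where $w_{j+1}=tw_j-w_{j-1}$. Write $t(x)=\mu+\mu^{-1}$. For each $f$ there is thus an $N$, independent of $x$, such that $\prod_{|i|\leq N}(Z-\mu^i)$ annihilates the sequence $f(\sigma_1^jx)$, where $Z$ is the shift.

For a very general complex point $x$, the roots of the minimal polynomials of these sequences generate the infinite cyclic group $\langle\mu\rangle$, as one sees from $f=s_{23}$. This group determines $t(x)$. If an automorphism $\phi$ commutes with $\sigma_1$, then $x$ and $\phi x$ give the same set of sequences. Hence $t\circ\phi=t$.

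By the chain relation \cite[Proposition 4.12]{FM}, $\Delta=\phi_1\phi_2$, where $\phi_1,\phi_2$ are the twists along the boundary of a neighborhood of the first three curves. Both boundary curves meet the fourth curve once, so they are nonseparating. Thus $\phi_1,\phi_2$ are commuting conjugates of $\sigma_1$. Transporting $t$ by the conjugations gives $t_1,t_2$, each of which is invariant under both twists.

The double sequence $f(\phi_1^i\phi_2^jx)$ therefore satisfies one fixed recurrence in $i$ and one in $j$. Their roots are powers of $\mu_1$ and $\mu_2$ respectively, where $t_l(x)=\mu_l+\mu_l^{-1}$. The characteristic roots of the diagonal sequence are monomials in $\mu_1,\mu_2$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
For $m=2,4$ the extension is given by \cite[Theorem 1.1]{FW}. Suppose that it exists for another $m$, and let $K=\C((\epsilon))$.

\smallskip\noindent\textbf{Case I: $m\geq5$.} Consider the entries
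$$s_{12}=2+\epsilon,\quad s_{13}=s_{23}=1,\quad s_{14}=s_{24}=0,\quad s_{34}=2.$$
Here $p(1)=4\epsilon$ and $P=4+2\epsilon$. So $p\equiv(\lambda-1)^4$ modulo $\epsilon$, and $p$ is irreducible over $K$ by Eisenstein's criterion. Quadratic forms over $K$ are classified by dimension and discriminant. Since $m\geq5$, these entries are therefore realized by points $u_1,\dots,u_4\in S(m)(K)$. Put $u_i=u_4$ for $i\geq5$.

The nonzero sequence $s_{45}(\Delta^jx)=(c^ju_4,u_4)$ is annihilated by $p$, so its characteristic roots have degree $4$ over $K$. By Lemma \ref{rec} they lie in $\C((\sqrt\epsilon))$, a contradiction.

\smallskip\noindent\textbf{Case II: $m=3$.} We have $P=(s_{23}u_1-s_{13}u_2+s_{12}u_3,u_4)$. For fixed $u_1,u_2,u_3$, the condition $P=4$ on $u_4$ defines a plane section of $S(3)$ or the empty set. In general it defines a smooth conic. So the hypersurface $Y=\{P=4\}\subset S(3)^r$ is irreducible and generically reduced.

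We claim that $t_l^2-4$ does not vanish identically on $Y$, for $l=1,2$. Otherwise, transporting $P-4$ by an automorphism gives a function $F$ on $A(r,3)$ whose zero set is one component of $\{t=\pm2\}$. Identify $S(3)$ with the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$, and write $u_i=(a_i,b_i)$. The components of $\{t=\pm2\}$ are
$$a_1=a_2,\qquad b_1=b_2,\qquad a_1=b_2,\qquad b_1=a_2.$$
They remain distinct in the quotient, since their general points are stable. For general fixed $u_2,\dots,u_r$, the function $F$ of $u_1$ then vanishes on exactly one line of $S(3)$. This is impossible: the complement of that line is $\mathbb A^2$, which has no nonconstant units.

Choose a $\C[[\epsilon]]$-point of $S(3)^r$ transverse to $Y$ at a general point, with $(cu_4,u_5)\neq(u_4,u_5)$. By the claim, both square roots in Lemma \ref{rec} lie in $K$. By \eqref{deg}, $c$ acts on $K^3$ with characteristic polynomial $(\lambda-1)(\lambda^2-(k^2-2)\lambda+1)$. The quadratic factor is irreducible, as $k^2(k^2-4)$ has valuation $1$. It divides the minimal polynomial of the nonconstant sequence $(c^ju_4,u_5)$, which contradicts Lemma \ref{rec}.\qed

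\section{Diophantine theorems}\label{s4}

We treat the two Lorentzian signatures by hyperbolic geometry, and then turn to rank $4$. In both Lorentzian cases, $\pm c$ acts on hyperbolic space with translation length $\log\Lambda$.

\subsection{Signature $(r-1,1)$}
Let $\HH$ be a sheet of $(x,x)=-1$. The mirrors $H_e=\HH\cap e^\perp$, for $e\in L$ with $(e,e)=2$, form a locally finite family. Fix a point $o$ on none of them. A \emph{tour} consists of
\begin{itemize}
\item a mutation $(e_1,\dots,e_r)$ of the given basis,
\item a $1$-Lipschitz loop $\beta\colon[0,T]\to\HH$ based at $o$, and
\item times $t_1\leq\dots\leq t_r$ with $\beta(t_i)\in H_{e_i}$.
\end{itemize}

\begin{proposition}\label{tour}
There is a tour with $T=d(o,co)$.
\end{proposition}

\begin{proof}
By local finiteness and compactness, we may choose a tour which minimizes $T$ and, subject to this, minimizes $\int_0^Td(o,\beta(t))\,dt$. Then $\beta$ is a unit speed geodesic away from the times $t_i$.

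Fix one such time $t$, and let $e_k,\dots,e_l$ be the block of all vectors with $t_i=t$. Its span $U$ lies in the positive definite tangent space $W=\beta(t)^\perp$. Let $u,v\in W$ be the incoming and outgoing velocities, and put $R=\rho_l\cdots\rho_k$. We shall show that $v=Ru$.

First, we have
\begin{equation}\label{fold}
(u,e_i)(v,e_i)\leq0\qquad(k\leq i\leq l).
\end{equation}
Otherwise $\beta$ crosses $H_{e_i}$ at time $t$. Then $t$ is an endpoint of a maximal open interval $I$ which $\beta$ spends in the open half-space not containing $o$. Reflect $\beta|I$ in $H_{e_i}$, and move $e_i$ by mutation to the other endpoint of $I$. The vectors that it passes are reflected by $\rho_i$, so we get a tour. It has the same $T$ and a smaller integral, a contradiction.

Moving the vertex $\beta(t)$ orthogonally to $U$ cannot shorten the loop, so $u-v\in U$. As $1-R$ is invertible on $U$, there is a unique $z\in U$ with $v-z=R(u-z)$. Put $w=z+\rho_k(u-z)$. Then $w-u\in\R e_k$, and $v-w$ lies in the span of $e_{k+1},\dots,e_l$.

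Now split the vertex in two. Move the first copy in a direction $y\in W$ orthogonal to $e_k$, and the second in a direction $y'\in W$ orthogonal to $e_{k+1},\dots,e_l$. The first variation of length is
$$(u,y)+|y'-y|-(v,y')=|y'-y|-(w,y'-y),$$
and it must be nonnegative. By linear independence, $y'-y$ is an arbitrary vector of $W$. Hence $|w|\leq1$. Since $|w|^2=1-2(u-z,e_k)(z,e_k)$, we get $(u,e_k)(z,e_k)\geq(z,e_k)^2$.

Any $e_i$ in the block can be moved to its front without changing $\beta$, $R$ or $z$. We may also move it to the back and reverse time. Therefore
$$(u,e_i)(z,e_i)\geq(z,e_i)^2,\qquad(v,e_i)(z,e_i)\geq(z,e_i)^2\qquad(k\leq i\leq l).$$
With \eqref{fold}, this forces $(z,e_i)=0$ for all such $i$. So $z=0$ and $v=Ru$.

It follows that the unfolded path, equal to $\rho_1\cdots\rho_i\beta$ on $[t_i,t_{i+1}]$ (with $t_0=0$ and $t_{r+1}=T$), has no corners. It is a geodesic of length $T$ from $o$ to $co$.
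\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Any two mirrors of a tour are at distance at most $T/2$, so $|(e_i,e_j)|\leq2\cosh(T/2)$. By Proposition \ref{tour}, we can make $T$ arbitrarily close to $\log\Lambda$ by varying $o$. The entries are integers, so the bound follows.
\end{proof}

\subsection{Signature $(1,r-1)$}
Now let $\HH$ be a sheet of $(x,x)=2$, so that $(x,y)=2\cosh d(x,y)$. After sign changes, all $e_i$ lie in $\HH$. Then $\iota_i=-\rho_i$ is the point symmetry at $e_i$, and $s_{ij}\geq3$ for $i<j$.

\begin{lemma}\label{split}
Let $r\geq2$ and $\log\Lambda\leq\ell$. After a mutation, there are $1\leq j<r$ and $y\in\HH$ such that $g_1=\iota_1\cdots\iota_j$ and $g_2=\iota_{j+1}\cdots\iota_r$ each move $y$ by at most $K=2\pi r+\ell+5$.
\end{lemma}

\begin{proof}
View $\HH$ as a hyperplane in a larger hyperbolic space $\HH'$. It suffices to find $y\in\HH'$, since projection to $\HH$ is equivariant and $1$-Lipschitz. Let $g=\iota_1\cdots\iota_r$. Choose $x_r\in\HH'\setminus\HH$ with $d(x_r,gx_r)<\ell+1$, and put $x_{i-1}=\iota_ix_i$. As $x_{i-1}+x_i$ is a positive multiple of $e_i$, the vectors $x_0,\dots,x_r$ are independent.

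Glue the geodesic triangles $x_0x_ix_{i+1}$ into an abstract polygon, and fold each side $x_{i-1}x_i$ at its midpoint $e_i$. We obtain a piecewise hyperbolic disc $D$ with $r$ marked points. It has area less than $\pi r$ and boundary length less than $\ell+1$. The universal cover of the punctured disc has a $1$-Lipschitz map to $\HH'$, equivariant for the representation sending the standard loops to the $\iota_i$.

Let $f$ be the distance to $\partial D$. For almost every $t$, the components of $\{f>t\}$ are discs with piecewise smooth boundary, because $\{f\leq t\}$ is connected. Let $t_0$ be the supremum of the $t$ for which one component contains all marked points. By the coarea formula, there are generic levels $t_1\in(t_0-1,t_0)$ and $t_2\in(t_0,t_0+1)$ of length at most $\pi r$. If $t_0<1$, take $t_1=0$ instead.

Let $D_1$ be the component at level $t_1$ containing the marked points. Let $D_2$ be the component at level $t_2$ containing the first marked point, or a tiny disc about that point if $f<t_2$ there. Then $D_2$ contains some but not all of the marked points. It is joined to a point $z\in\partial D_1$ by an arc of length at most $2$.

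The lasso from $z$ around $D_2$ has length at most $\pi r+4$, and $\partial D_1$ has length at most $\pi r+\ell+1$. After a mutation, their monodromies are $g_1$ and $g$. Take for $y$ the image of the corresponding lift of $z$.
\end{proof}

The next result contains Theorem \ref{C}(2).

\begin{proposition}\label{points}
The integral Stokes matrices of signature $(1,r-1)$ with $\log\Lambda\leq\ell$ form finitely many classes under mutations and bendings. Mutations alone suffice if $r\leq5$, and for the matrices with $r=6$ and $p(-1)\neq0$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Apply Lemma \ref{split}, and let $L_1\subset V_1$ and $L_2\subset V_2$ be the spans of the two blocks. Each block has signature $(1,*)$ and spectral radius at most $e^K$. By induction, we may assume that their Stokes matrices lie in a finite set. This does not change $g_1$ or $g_2$.

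It suffices to bring each block within bounded distance of $y$, for then all entries are bounded. We treat the first block, the second being symmetric. By Witt's theorem, it has finitely many positions in $\HH$ up to isometry, so the bounds below are uniform.

Let $\zeta\in L_1$ be a nonzero isotropic vector in the forward cone. If $g_2\zeta$ were proportional to $\zeta$, it would equal $\zeta$ by integrality. By \eqref{eig}, $\zeta$ would lie in $V_2$ or in the negative definite space $V_2^\perp$. Both are impossible. Hence
\begin{equation}\label{cusp}
1\leq(\zeta,g_2\zeta)\leq(\zeta,y)(g_2\zeta,y)\leq e^K(\zeta,y)^2.
\end{equation}

If $g_1$ is loxodromic, then $y$ is at bounded distance from its axis, and a power of the full twist suffices. Otherwise, $F=\ker(g_1-1)$ is not negative definite. By \eqref{eig}, $j$ is then odd and $F=\operatorname{rad}(\omega|V_1)$.

Suppose that $g_1$ is elliptic. Then $y$ is at bounded distance from $\HH\cap F$, and we are done if $\dim F=1$. In general, a finite index subgroup of $\mathrm O(L_1\cap F)$, extended by the identity on $F^\perp$, preserves $\HH$ and lies in $\Aut(L_1,\chi)$. By reduction theory \cite{Bo}, it acts cocompactly on the part of $\HH\cap F$ where $|(\cdot,\zeta)|$ is bounded below by a given constant for all nonzero isotropic $\zeta\in L_1\cap F$. By \eqref{cusp}, a bending suffices.

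Suppose that $g_1$ is parabolic. Its fixed point at infinity is spanned by some $\zeta\in L_1$. In an upper half-space with $\zeta=\infty$, it acts by $z\mapsto Az+\beta$, where $A$ is orthogonal and $A\beta=\beta\neq0$. Here $\dim\ker(A-1)=\dim F$. If $y$ lies at height $\eta$ above $z$, then $(|Az-z|^2+|\beta|^2)/\eta^2$ is bounded. Also $\eta$ is bounded above, by \eqref{cusp}. So $\eta$ lies in a compact subset of $(0,\infty)$, and $z$ is at bounded distance from $\ker(A-1)$.

If $\dim F=1$, a power of the full twist therefore suffices. In general, the generalized $1$-eigenspace of $g_1$ is a rational subspace of $V_1$. Hence the translations along $\ker(A-1)$ which preserve $L_1$ form a lattice. They commute with $g_1$, so a bending suffices.

Bendings were needed only when $j$ is odd and $\omega|V_1$ has a radical of dimension greater than $1$. This cannot happen for $j\leq3$, since the off-diagonal entries are nonzero. Nor can it happen for $j=5$ and $r=6$ when $p(-1)=\det\omega\neq0$.
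\end{proof}

\subsection{Case $r=4$ and proof of Theorem \ref{D}}
Suppose first that $p(1)=0$. If there is an integral point, then \eqref{deg} holds, and $k$ is an integer because $2k$ and $k^2$ are. Conversely, given $k\in\Z$, take
$$s_{12}=2,\quad s_{13}=s_{23}=n,\quad s_{14}=s_{24}=0,\quad s_{34}=k.$$
This matrix lies on $V_p(4)$. For large $n$, the quotient of $L$ by its radical $\Z(e_1-e_2)$ has determinant $8-2n^2-2k^2$. So there are infinitely many orbits.

Assume now that $p(1)\neq0$. By \cite[Sections 4.2 and 6.4]{FW}, $V_p(4)$ is a finite union of relative $\SL_2$-character varieties of $\Sigma_{1,2}$, on which $B_4$ acts as the mapping class group. The traces along essential simple closed curves are the values on the orbit of
$$s_{12}\quad\text{and}\quad s_{12}^2+s_{13}^2+s_{23}^2-s_{12}s_{13}s_{23}-2.$$
The local systems for which all these traces lie in $\Z\setminus\{\pm2\}$ form finitely many orbits (\cite[Theorem 1.4]{Wh}; see \cite[Theorem 6.5]{FW}). By Markoff descent \cite[Theorem 6.6]{FW}, every other orbit has a mutation in one of the following three cases.

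\smallskip\noindent\textbf{Case I: $s_{12}=s_{23}=s_{13}=0$.} Here $p(1)=16-4(s_{14}^2+s_{24}^2+s_{34}^2)$ bounds the entries.

\smallskip\noindent\textbf{Case II: $(s_{12},s_{23},s_{13})=(3,3,6)$.} Use Section \ref{horo} with $d=1$, $\nu=3$ and $e_i=(1,i,1+i^2)$ for $i\leq3$. Let $v=(q,x,m)$ be the projection of $e_4$ to their span. Then $P=6q$ and $p(1)=16-8(v,v)$. Up to sign, the full twist replaces $v$ by $E_3v$. If $q\neq0$, we can thus bound $x$, and then $m$ is bounded. If $q=0\neq x$, then $|x|$ is determined and we can bound $m$.

The remaining possibility is $v=n\xi$ with $n\in\Z$. This is the family found in \cite{TV}. It has signature $(2,2)$ and $p=(\lambda+1)^4$. A direct computation gives
$$(c+1)^2y=(9-n^2)(y,\xi)(e_1-2e_2+e_3).$$
So the entries of $(c+1)^2$ have greatest common divisor $|9-n^2|$, and the family meets infinitely many orbits.

\smallskip\noindent\textbf{Case III: $s_{12}=2$.} Put $x=s_{13}-s_{23}$, $y=s_{14}-s_{24}$ and $z=s_{34}$. Let $J=s_{23}y-s_{24}x$ and $Q=x^2-zxy+y^2$. Then
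$$P=2z+J,\qquad p(1)=J^2-4Q.$$
We use three moves which keep $s_{12}=2$.
\begin{itemize}
\item $\sigma_1$ fixes $x,y,z$ and adds $(x,y)$ to $(s_{23},s_{24})$.
\item $\sigma_3$ fixes $z$ and sends $(x,y)$ to $(zx-y,x)$.
\item Mutate to $(\rho_1\rho_2e_3,e_1,e_2,e_4)$, and move the first vector to the back. Up to signs, this replaces $z$ by $z'=(\rho_1\rho_2e_3,e_4)=P-z-xy$.
\end{itemize}

Choose a mutation with $s_{12}=2$ and $z\geq0$ minimal. Suppose that $z$ is large in terms of $p$. Then $Q=z^2-Pz+O(1)$ is positive. We may arrange that $xy\leq0$ by a power of $\sigma_3$. Indeed, if for instance $x\geq y>0$, then $x(zy-x)=y^2-Q$ gives $zy-x<y$, and we descend.

Now $z|xy|\leq Q$, so $z'\leq1$. By minimality $z'\leq-z$, that is, $|xy|\leq-P$. If $xy\neq0$, this gives $Q=O(z)$, a contradiction. If $xy=0$, then $Q$ is a square, and $(2z-P)^2-4Q=p(1)\neq0$ bounds $z$. Thus $z$, $J$ and $Q$ are bounded.

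Since $p(1)\neq0$, we have $(x,y)\neq(0,0)$. If $z\neq2$, the binary form $Q$ is anisotropic, and a power of $\sigma_3$ bounds $(x,y)$. If $z=2$ and $x\neq y$, then $\sigma_3$ translates both coordinates by $\pm\sqrt Q$, with the same conclusion. If $z=2$ and $x=y$, then $x$ divides $J$, and $J^2=p(1)\neq0$. Finally, with $(x,y)$ and $J$ bounded, a power of $\sigma_1$ bounds $(s_{23},s_{24})$.\qed

\section{Bending}\label{s5}

We give a criterion for bending to produce infinitely many orbits, and verify it for two explicit blocks.

\subsection{Flexible bases}
Let $e_1,\dots,e_k$, with $k\geq2$, be an exceptional basis of a lattice $L'$ with nondegenerate symmetric form. Let $\cE$ be the set of vectors occurring in its mutations. Let $\cT$ be the set of isometries
$$c'^u\rho_{e_1'}\cdots\rho_{e_j'}c'^v\qquad(u,v\in\Z,\ 0<j<k),$$
where $(e_1',\dots,e_k')$ runs over the mutations. Call a triple $(T,i,j)$ \emph{admissible} if $T\in\cT$, or if $T=c'^u$ with $u\neq0$ or $i\neq j$.

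\begin{lemma}\label{nf}
Let $e_1,\dots,e_r$, with $r>k$, be an exceptional basis extending the given one. The Stokes matrix of any of its mutations has an entry
$$\pm(\alpha,\ \rho_{j_1}T_1\rho_{j_2}T_2\cdots\rho_{j_{l-1}}T_{l-1}e_{j_l}),$$
where $l\geq1$, $\alpha\in\cE$, all $j_i>k$, and each $(T_i,j_{i+1},j_i)$ is admissible.
\end{lemma}

\begin{proof}
Take a disc with $r$ marked points, and send its standard loops $\gamma_i$ to $\rho_i$. Mutations correspond to distinguished systems of paths to the marked points. The paths ending at the first and last points combine to a simple arc. Transport along this arc computes the pairing of the two corresponding vectors.

Let $D'$ be the standard subdisc containing the first $k$ points, and place the base point on $\partial D'$. Isotope the arc to meet $\partial D'$ minimally. Cut it there, and close up the pieces along $\partial D'$. The first piece gives a vector of $\cE$. By minimality, every other piece in $D'$ has marked points on both sides, so its monodromy lies in $\cT$.

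Every piece outside $D'$, except the last, cuts off a disc containing a marked point. Its word in $\gamma_1\cdots\gamma_k,\gamma_{k+1},\dots,\gamma_r$ thus has odd exponent sum in some $\gamma_j$ with $j>k$. It therefore retains such a letter after reduction by the relations $\rho_j^2=1$.

Reduce all the outer words, and delete any final $\rho_r$ from the last one. Absorb leading and trailing powers of $c'$ into the adjacent inner pieces. This gives the stated form.
\end{proof}

Fix a Euclidean norm on $V'$ with $|(x,y)|\leq|x||y|$. For $h\in\Aut(L',\chi)$, the sets attached to the bent basis $(h^ne_i)$ are $\cE_n=h^n\cE$ and $\cT_n=h^n\cT h^{-n}$.

\begin{definition}
The basis is \emph{flexible} if some $h$ satisfies the following.
\begin{enumerate}
\item[(i)] $\min_{\alpha\in\cE_n}|\alpha|\to\infty$ as $n\to\infty$.
\item[(ii)] For each $N$, there are isotropic $f_1,\dots,f_N\in V'$ and $\epsilon>0$ such that, for all large $n$, we have $|(Tf_i,f_j)|\geq\epsilon\|T\|$ whenever $(T,i,j)$ is admissible for the bent basis.
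\end{enumerate}
\end{definition}

Let $\mathcal A_N$ be the affine space of Stokes matrices of rank $k+N$ whose upper left block is the Stokes matrix of $e_1,\dots,e_k$.

\begin{proposition}\label{pp}
Suppose that the basis is flexible of signature $(a,b)$. Let $a',b'\geq0$ with $N=a'+b'\geq1$. Then $\mathcal A_N$ contains a Zariski dense set of integral matrices of signature $(a+a',b+b')$ whose bendings meet infinitely many braid group orbits.
\end{proposition}

\begin{proof}
For $M>0$, write $e_{k+j}=M\hat f_j$ and $\hat f_j=f_j'+z_j$, with $f_j'\in V'$ and $z_j\perp V'$. Write the matrix of pairings $(z_i,z_j)$ as $\eta+2M^{-2}I$. The pairs $(f',\eta)$ with $\eta$ symmetric and $\eta_{jj}=-(f_j',f_j')$ parametrize $\mathcal A_N(\R)$, by
$$s_{i,k+j}=M(e_i,f_j'),\qquad s_{k+i,k+j}=M^2\bigl((f_i',f_j')+\eta_{ij}\bigr)\quad(i<j\text{ in the second formula}).$$
Fix a small $\theta>0$. As $f_j\neq0$, there is a nonempty open set of parameters on whose closure $|f_j'-f_j|<\theta$, $|\eta_{ij}|<\theta$, and $\eta$ has signature $(a',b')$. For large $M$, the corresponding matrices have the required signature. As $M\to\infty$ they fill arbitrarily large boxes, so the integral ones are Zariski dense.

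Extend the norm to $V$ by $|x+\sum t_jz_j|=|x|+\sum|t_j|$. Then $|(x,y)|\leq|x||y|$ still holds, and isometries of $V'$ extended by the identity keep their norms.

For $\alpha\in\cE_n$, condition (ii) applied to $\rho_\alpha\in\cT_n$ gives $(\alpha,f_j)^2\geq\epsilon\|\rho_\alpha\|$. The right side is at least a constant multiple of $|\alpha|^2$. Hence, if $\theta$ is small enough, there are constants $0<\epsilon_0\leq1$ and $R$ such that, for all large $M$ and $n$,
$$|\hat f_j|\leq R-1,\qquad|(T\hat f_i,\hat f_j)|\geq\epsilon_0\|T\|,\qquad|(\alpha,\hat f_j)|\geq\epsilon_0|\alpha|$$
for admissible $(T,i,j)$ and $\alpha\in\cE_n$.

Put $\delta=\epsilon_0/2R$, and take $M\geq1/\delta$. Say that $y$ has \emph{type $i$} if $y=A(\hat f_i+w)$ with $|A|\geq1$ and $|w|\leq\delta$. For such $y$ and admissible $(T,i,j)$, we have
$$|(Ty,\hat f_j)|\geq\tfrac12\epsilon_0|A|\|T\|,\qquad|Ty|\leq R|A|\|T\|.$$
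So $\rho_{k+j}Ty=Ty-M^2(Ty,\hat f_j)\hat f_j$ has type $j$. Moreover, $|(\alpha,y)|\geq\epsilon_0|\alpha|/2$ for $y$ of any type.

By Lemma \ref{nf}, every matrix in the orbit of the $n$th bending has an entry of absolute value at least $\frac12\epsilon_0\min_{\cE_n}|\alpha|$. By (i), each orbit occurs for only finitely many $n$.
\end{proof}

\subsection{A block of signature $(2,2)$}
The bending here is a power of the non-hyperelliptic Dehn twist on $A(r,4)$ furnished by \cite{FW}. On $V'=\Mat_2(\R)$, put $(x,y)=\operatorname{tr}(x\bar y)$, where $\bar y$ is the adjugate. Then $\rho_e(x)=-e\bar xe$. Consider the linearly independent matrices
$$e_i=\begin{bmatrix}3i&9i^3-1\\1&3i^2\end{bmatrix}\in\SL_2(\Z),\qquad1\leq i\leq4,$$
with $s_{ij}=(e_i,e_j)$ for $i<j$.

\begin{proposition}\label{22}
This basis is flexible, and its Coxeter polynomial has simple roots.
\end{proposition}

\begin{proof}
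The matrix $e_i$ acts by $z\mapsto3i-1/(z+3i^2)$. The eight closed intervals of radius $1$ about the points $3i$ and $-3i^2$ are disjoint. So the $e_i$ freely generate a Schottky group $G$.

We have $c'(x)=\gamma_0x\gamma_0'$, where $\gamma_0=e_1e_2^{-1}e_3e_4^{-1}$ and $\gamma_0'$ is the reversed word. The eigenvalues of $c'$ are thus $\mu^{\pm1}\mu'^{\pm1}$ with $|\mu|,|\mu'|>1$. None is $1$, by nondegeneracy. None is $-1$, because $s_{ij}\equiv2$ and so $P\equiv4$ modulo $9$. Hence they are distinct.

Let $h$ be left multiplication by a positive power of $\gamma_0$ which preserves the finite index sublattice $L'\subset\Mat_2(\Z)$. It is an isometry commuting with $c'$.

Up to sign, the elements of $\cE$ are palindromes in the free generators of $G$. For fixed $\gamma\in G$ and large $n$, the middle of the reduced word $\gamma_0^{-n}\gamma$ lies inside $\gamma_0^{-n}$. There, any three consecutive letters are distinct, so the word is not a palindrome. As $G$ is discrete, (i) follows.

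Choose $u_1,w_1,\dots,u_N,w_N\in\R^2$ with distinct directions outside the eight intervals. For $u,u'$ among these vectors and $\gamma\in G$, we have
\begin{equation}\label{sch}
|\det(\gamma u,u')|\geq\epsilon_1\|\gamma\|\quad\text{unless $\gamma=1$ and $u=u'$},
\end{equation}
for some $\epsilon_1>0$. Indeed, the determinant is nonzero by ping-pong. Moreover, every limit of $\gamma/\|\gamma\|$ as $\gamma\to\infty$ has rank one, with image and kernel in the limit set.

Identify $V'$ with $\R^2\otimes\R^2$ in such a way that $\gamma(u\otimes w)\gamma'^{-1}=\gamma u\otimes\gamma'w$ and $\overline{u\otimes w}=-w\otimes u$. The form becomes the product of the two determinants. Put $f_j=u_j\otimes w_j$.

An element $T$ of $\cT_n$, or a power $c'^u$, acts as $x\mapsto\pm\gamma\bar x\gamma'^{-1}$ or as $x\mapsto\gamma x\gamma'^{-1}$, with $\gamma,\gamma'\in G$. In the second case $\gamma,\gamma'\neq1$, unless $T=c'^0$. To see this, note that the word in $\rho_1,\dots,\rho_4$ defining an element of $\cT$ has nonzero image in $(\Z/2)^4$. It therefore stays nonempty after cancelling squares, as does the word $c'^u$ for $u\neq0$. A nonempty reduced even word gives nonempty reduced words $\gamma,\gamma'$. Conjugation by $h^n$ only conjugates $\gamma$. Applying \eqref{sch} to both factors now gives (ii).
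\end{proof}

\subsection{A block of signature $(1,4)$}
Our second block comes from the modular curve of level $4$. In the coordinates of Section \ref{horo} with $d=3$ and $\nu=4$, put
\begin{gather*}
e_1=(1;0,0,0;1),\quad e_2=(2;1,1,-1;2),\quad e_3=(1;1,1,0;3),\\
e_4=(1;2,1,1;7),\quad e_5=(1;3,0,1;11).
\end{gather*}
These span a lattice $L'$ of index $2$ in $\Z^5$. One checks that $(e_i,e_i)=2$ and that $(e_i,e_j)=\omega(e_i,e_j)$ for $i<j$. So they form an exceptional basis, with
$$s=\begin{bmatrix}1&4&4&8&12\\&1&4&12&20\\&&1&4&8\\&&&1&4\\&&&&1\end{bmatrix},\qquad c'=-E_{(-4,0,0)}.$$

\begin{lemma}\label{slope}
There is a constant $R$ such that $q(y)\neq0$ and $|x_2(y)|\leq R|q(y)|$ for all $y\in\cE$.
\end{lemma}

\begin{proof}
Let $G=\langle\tau_1,\dots,\tau_5\rangle$ and $\cR=\pm G\{e_1,\dots,e_5\}$. For consecutive vectors $e,f$ of an exceptional basis, $\rho_ef=\tau_ef$ and $\rho_fe=\tau_f^{-1}e$. Hence $\cE\subset\cR$.

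Call $x_1/q$ the \emph{slope} of a vector. The $e_i$ have slopes $0,\frac12,1,2,3$. Together with $\infty$, these represent the six cusps of the principal congruence subgroup $\Gamma(4)$. On the coordinates $(x_1,q)$, the transvection $\tau_i$ generates the stabilizer in $\Gamma(4)$ of the slope of $e_i$. On the modular curve, which is a sphere triangulated as an octahedron, the five vertical geodesics give disjoint simple arcs. So these five elements generate $\Gamma(4)$ freely, and $G\to\Gamma(4)$ is an isomorphism.

Consequently, the slope identifies $\cR/{\pm}$ with the set of rationals inequivalent to $\infty$. In particular $q\neq0$ on $\cR$. The slopes in $\frac12\Z$ form eight orbits under $\tau_1\cdots\tau_5=E_{(-4,0,0)}$, which preserves $x_2$ and $q$. So $|x_2|\leq R_0|q|$ on the vectors with these slopes, for some $R_0$.

We prove the bound on $\cR$ with $R=9R_0$, by induction on $|q|$. Let $y$ have slope $\theta\notin\frac12\Z$. Then $\theta$ is within $2/5$ of $\Z$ or within $1/10$ of $\frac12+\Z$. So some $e\in\cR$ of slope $\theta_e\in\frac12\Z$ satisfies $0<4q(e)^2|\theta-\theta_e|\leq8/5$. We have
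$$q(\tau_e^uy)=q(y)\bigl(1-4u\,q(e)^2(\theta-\theta_e)\bigr).$$
Hence some $y'=\tau_e^uy$ has $|q(y')|\leq\frac45|q(y)|$. Since $y-y'$ is a multiple of $e$,
$$|x_2(y)|\leq R|q(y')|+R_0|q(y)-q(y')|\leq\bigl(\tfrac45R+\tfrac95R_0\bigr)|q(y)|=R|q(y)|.$$
This completes the induction.
\end{proof}

\begin{proposition}\label{14}
This basis is flexible.
\end{proposition}

\begin{proof}
Let $h=E_{(0,2,0)}$, which preserves $\chi$ and $L'=\{q\equiv m\bmod2\}$. By Lemma \ref{slope}, $|x_2|\geq2n-R$ on $\cE_n$. This gives (i).

Since $k=5$, every element of $\cT$ has the form $c'^uSc'^v$, where $S=\rho_e$ or $S=\rho_e\rho_f$ for adjacent vectors $e,f$ of a mutation, in either order. We claim that
\begin{equation}\label{S}
q(S\xi)\neq0,\qquad|x_2(S\xi)|\leq3R|q(S\xi)|.
\end{equation}
For $S=\rho_e$, this follows from $S\xi=\xi-q(e)e$.

For $S=\rho_e\rho_f$, choose signs so that $q(e),q(f)>0$. Then $t=(e,f)\geq3$. Define $y_i$ for $i\in\Z$ by $y_0=e$, $y_1=f$ and $y_{i+1}+y_{i-1}=ty_i$. These vectors lie in $\cE$ and on one sheet of the hyperboloid, and $S=\rho_{y_{i-1}}\rho_{y_i}$ for all $i$. Choose $i$ with $q_i=q(y_i)$ minimal. Then $q_{i-1}q_{i+1}\geq(t-1)q_i^2\geq2q_i^2$, and
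$$S\xi=\xi-q_iy_i+q_{i+1}y_{i-1}.$$
Thus $q(S\xi)=q_{i-1}q_{i+1}-q_i^2$, while $|x_2(S\xi)|\leq R(q_{i-1}q_{i+1}+q_i^2)$. This proves \eqref{S}.

Put $\kappa=q(S\xi)=q(S^{-1}\xi)$, a nonzero integer. By \eqref{S} for $S$ and $S^{-1}$, we have $S\xi=\kappa E_Q\xi'$ and $S^{-1}\xi=\kappa E_{Q'}\xi'$, where $|Q_2|,|Q_2'|\leq3R$. The isometry $w=E_{-Q}SE_{Q'}$ sends $\xi$ to $\kappa\xi'$ and $\xi'$ to $\xi/\kappa$. It is therefore orthogonal on $\R^3$, and $w/\kappa$ is uniformly bounded. Every $T\in\cT_n$ thus has the form
$$T=\pm E_DwE_{D'},\qquad|D|,|D'|\geq2n-3R.$$

Let $\Pi(y)=q(y)\xi$. Then $E_D/|D|^2\to\Pi$ as $|D|\to\infty$, and $\Pi w\Pi=\kappa\Pi$. So $T/\|T\|$ is uniformly close to $\pm\Pi/\|\Pi\|$ for large $n$. Take $f_j=E_{(0,j,0)}\xi'$. As $(\Pi f_i,f_j)=1$, condition (ii) holds on $\cT_n$. For powers of $c'$, it follows from $|(c'^uf_i,f_j)|=16u^2+(i-j)^2$ and $\|c'^u\|=O(1+u^2)$.
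\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{lemma}\label{dom}
The map from $\mathcal A_N$ to monic reciprocal polynomials of degree $k+N$ is dominant for the block of Proposition \ref{22} if $N\geq1$, and for that of Proposition \ref{14} if $N\geq2$.
\end{lemma}

\begin{proof}
Let $s'$ be a complex Stokes matrix of rank $k$ whose Coxeter polynomial $p'$ has simple roots. Let $v_\mu$ be the eigenvectors of $c'$. Adjoining a column $X$ gives
$$p(\lambda)=(\lambda+1)p'(\lambda)-\lambda X^T\operatorname{adj}(\lambda s'+s'^T)X.$$
At a root $\mu$ of $p'$, this is a nonzero constant times $(X^Tv_\mu)(X^Tv_{1/\mu})$. We can therefore prescribe $p$ at one root from each set $\{\mu,\mu^{-1}\}$. These values determine a monic reciprocal polynomial of degree $k+1$, so every such polynomial occurs. By induction, only the second block with $N=2$ remains.

There, $V'$ is the $\chi$-orthogonal sum of $U=\{x_2=x_3=0\}$ and two coordinate lines. Let $e_6$ project to $v\in U$, let $e_7$ project to the $x_2$-line, and put $s_{67}=0$. Then $p$ is the product of a quartic, an arbitrary monic reciprocal quadratic, and $\lambda+1$. The values of the quartic at $1$ and $-1$ are nonzero multiples of the independent functions $2-(v,v)$ and $q(v)^2$. So a general $p$ occurs.
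\end{proof}

We now prove Theorem \ref{B}. If $b=0$, all entries lie in $\{0,\pm1\}$. The other finiteness statements follow from Theorem \ref{C}(1), Proposition \ref{points} and Theorem \ref{D}.

Infinitely many orbits of signature $(2,2)$ occur in Case II of the proof of Theorem \ref{D}. For signature $(1,5)$, they come from Propositions \ref{pp} and \ref{14} with $(a',b')=(0,1)$. In both cases $p(-1)=0$, by the finiteness already proved.

The signatures in (3) are those with $a,b\geq2$ and $a+b\geq5$, and those with $a=1$ and $b\geq6$. Apply Proposition \ref{pp} to the blocks of Propositions \ref{22} and \ref{14} respectively. By Lemma \ref{dom}, the resulting polynomials are Zariski dense.\qed

\section{Exceptional collections}\label{s6}

The finiteness results extend the second part of \cite[Section 7]{FW}'s theorem on Gram matrices, which concerns length $4$ and nonzero discriminant.

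\begin{corollary}
Let $\mathcal D$ be a proper triangulated category with a full exceptional collection of length $r$, whose Gram matrix has Coxeter polynomial $p$. Suppose that one of the following holds.
\begin{enumerate}
\item The symmetrized Euler form has a signature listed in Theorem \ref{B}(1).
\item It has signature $(1,5)$, and $p(-1)\neq0$.
\item $r=4$, and $p$ is not listed in Theorem \ref{D}.
\end{enumerate}
Then the Gram matrices of the full exceptional collections of $\mathcal D$ form finitely many mutation classes.
\end{corollary}

\begin{proof}
These are Stokes matrices of exceptional bases of the single lattice $K_0(\mathcal D)$. They therefore share $p$ and the signature, and Theorems \ref{B} and \ref{D} apply.
\end{proof}

\end{document}
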